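\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\bbox{\hfill$\blacksquare$\bigbreak}
\def\dd{\hbox{-}}
\def\cc{\hbox{-}\cdots\hbox{-}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Detecting a long odd hole: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott and Seymour proved that for fixed $\ell\ge 5$, one can decide in time $O(|G|^{20\ell+40})$ whether a
graph $G$ has an induced odd cycle of length at least $\ell$. We give a short, self-contained proof, with a smaller exponent.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A {\em hole} is an induced cycle with at least
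four vertices. The {\em length} of a path or cycle counts its edges, and ``odd'' and ``even'' refer to the length.
Chudnovsky, Cornu\'ejols, Liu, Seymour and Vu\v{s}kovi\'c~\cite{berge} showed in 2005 how to decide in polynomial time
whether a graph or its complement has an odd hole. A test for odd holes alone came much later, and is due to
Chudnovsky, Scott, Seymour and Spirkl~\cite{odd}. By a substantially harder argument, Chudnovsky, Scott and
Seymour~\cite{long} then obtained a test for odd holes of length at least $\ell$, running in time $O(|G|^{20\ell+40})$.
Our aim is a simple proof of their theorem. Since $16\ell+53<20\ell+40$ when $\ell\ge5$, it is implied by:

\begin{thm}\label{main}
For every fixed integer $\ell\ge 5$, some algorithm performs as follows.
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] Whether or not some odd hole of $G$ has length at least $\ell$.
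\item[Running time:] $O(|G|^{16\ell+53})$.
\end{description}
\end{thm}

We know of no earlier proof besides that of~\cite{long}, although there has been progress on neighbouring problems:
\begin{itemize}
\item Lai, Lu and Thorup~\cite{llt}, and then Chiu, Lai and Lu~\cite{cll}, made the test for odd holes faster.
\item Chudnovsky, Scott and Seymour~\cite{shortest} showed how to find a shortest odd hole in polynomial time.
\item Cook and Seymour~\cite{even} gave a polynomial-time test for even holes of length at least $\ell$.
\end{itemize}

Fix $\ell\ge5$, and call a path or hole {\em long} if its length is at least $\ell$. Given a hole $C$, a vertex outside $C$ is
{\em $C$-major} unless its neighbours in $C$ all lie in one three-vertex path of $C$; and $C$ is {\em clean} if there is no
$C$-major vertex. A {\em window} is a path of $C$ of length exactly $\ell$, and it {\em catches} the vertices outside $C$ that
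have a neighbour in it. The plan comes from~\cite{odd,long}. Let $C$ be a shortest long odd hole.
\begin{itemize}
\item We dispose of graphs that contain a ``long pyramid'' or a long odd hole of bounded length.
\item We show that, once the $C$-major vertices are gone, $C$ can be rebuilt from a bounded number of its vertices by
computing shortest paths.
\item We choose a $C$-major vertex $x$ with the longest possible ``gap'' $D$ between consecutive neighbours in $C$, and
show that a bounded number of windows catch all $C$-major vertices nonadjacent to $x$. This lets us find $D$ among the
nonneighbours of $x$. Deleting the neighbours of $D$ then removes every $C$-major vertex.
\end{itemize}

The savings are in the second and third steps. For the second, \cite{long} proves that every shortest path between two
vertices of a clean $C$ can be used to reroute $C$. That takes a long case analysis, and a preliminary test for ``long jewels''.
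We need neither. By adding vertices one at a time, we may assume that all long odd holes share a vertex. If we cut $C$ there
and at one other place, a parity count shows that one of the two pieces is a shortest path; and by sliding the second cut
along $C$ we find a position where both are.

For the third step, we retain from~\cite{long} the division of the nonneighbours of $x$ into two parity classes, and the use
of a minimal path containing a neighbour of each vertex in a class. A two-colouring lets us treat the classes alike, whereas
in~\cite{long} the odd class requires a second choice of $x$ and $D$ and a second round of the argument. Also, one short
lemma, \ref{pair}, supplies all we need to know about two vertices in the same class. This step now makes no use of excluded
configurations.

Sections 2 and 3 carry out the first two steps, sections 4 and 5 the third, and section 6 assembles the algorithm.
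Borrowed arguments are credited where they occur, and proved in full.

\section{Long pyramids}

We often identify an induced subgraph with its vertex set. Two sets are {\em anticomplete} if they are disjoint and no edge
joins them. The subpath of a path $P$ from $u$ to $v$ is written $u\dd P\dd v$. To {\em guess} $k$ vertices is to try all
$O(|G|^k)$ possibilities.

It is convenient to break ties by weights, as Cook and Seymour do in~\cite{even}. Number the vertices of the input graph,
and give the $i$th vertex weight $1+2^{-i}$; subgraphs inherit these weights. Distinct sets of vertices have distinct total
weights, and a smaller set is always lighter. A {\em geodesic} of a graph $H$ is a path that is lightest among the paths of
$H$ with the same ends. It is a shortest path, and so induced; it is determined by its ends; and Dijkstra's algorithm finds
it in time $O(|G|^3)$, allowing for arithmetic with $O(|G|)$ bits. Any subpath of a geodesic of $H$ is a geodesic of every
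induced subgraph of $H$ that contains it.

If $K$ is an induced subgraph of $G$ and $F\subseteq V(K)$, let $G(K,F)$ be obtained from $G$ by deleting $F$ and all
vertices outside $K$ with a neighbour in $F$. To compute this graph we need only know $F$ and its neighbours in $K$.

A {\em pyramid} is an induced subgraph consisting of a triangle $b_1b_2b_3$, a further vertex $a$ (the {\em apex}), and
paths $P_i$ from $a$ to $b_i$ for $i=1,2,3$ (the {\em legs}), disjoint except for $a$, with no other edges. It is {\em long}
if at least two legs are long. In that case, two legs of the same parity induce a long odd hole. The next argument is the
one used for pyramids in~\cite{berge} and for long pyramids in~\cite{long}.

\begin{thm}\label{pyramid}
Let $K$ be the lightest long pyramid in $G$, and let $F$ consist of the first $\ell$ and last $\ell$ vertices of each leg
(all of the leg, if it has fewer). Let $L$ be a component of $K\setminus F$, and let $m$ be a vertex dividing $L$ into two
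paths whose lengths differ by at most one. Then both these paths are geodesics of $G(K,F)$.
\end{thm}
\Proof
We may assume $L\subseteq P_1$. Let $B$ be the hole induced on $P_2\cup P_3$. Let $L'$ be one of the two paths, and suppose
that the geodesic $Q$ of $G(K,F)$ with the same ends is not $L'$. If $Q$ is anticomplete to $B$, take an induced path from
$a$ to $b_1$ within $(P_1\setminus L')\cup Q$. It starts with the first $\ell+1$ vertices of $P_1$, so together with $B$ it makes
a long pyramid lighter than $K$, a contradiction.

Hence we can follow $Q$ from $m$ to the first vertex $s$ with a neighbour in $B$; let $S=m\dd Q\dd s$. Then $s\notin K$, so
$s$ has no neighbour in $F$. Thus its neighbours in $B$ are at distance at least $\ell$ in $B$ from each of $a,b_2,b_3$.
Let $t,t'$ be the first and last of them on the path $b_2\dd P_2\dd a\dd P_3\dd b_3$.
\begin{itemize}
\item If $t,t'$ are adjacent, then $B$ and an induced path from $s$ to $a$ within $S\cup (m\dd P_1\dd a)$ make a long pyramid
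with apex $a$ and triangle $stt'$.
\item Otherwise, take the subpaths of $b_2\dd P_2\dd a\dd P_3\dd b_3$ from $b_2$ to $t$ and from $t'$ to $b_3$, and an induced
path from $s$ to $b_1$ within $S\cup(m\dd P_1\dd b_1)$. They induce a long pyramid with triangle $b_1b_2b_3$, whose apex is $t$
if $t=t'$, and $s$ if not.
\end{itemize}
In either case we have discarded one component of $P_1\setminus\{a,m\}$, which has at least $(|E(L')|-1)+(\ell-1)$ vertices,
and added only vertices of $S\setminus \{m\}$, of which there are at most $|E(L')|$. So the new pyramid is lighter than $K$.
This contradiction proves \ref{pyramid}.~\bbox

Call $G$ a {\em candidate} if it has no long pyramid, and no long odd hole of length at most $2\ell+3$. Induced subgraphs of
candidates are candidates, and every non-candidate has a long odd hole.

\begin{thm}\label{candidate}
Some algorithm performs as follows.
\begin{description}
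\item[Input:] A graph $G$.
\item[Output:] Whether or not $G$ is a candidate.
\item[Running time:] $O(|G|^{6\ell+10})$.
\end{description}
\end{thm}
\Proof
Check all sets of at most $2\ell+3$ vertices for a long odd hole. Then, in the notation of \ref{pyramid}, guess $F$, and the
ends and the vertex $m$ of each component of $K\setminus F$; this is at most $(6\ell-2)+9$ vertices. Compute the corresponding
geodesics, at most six, and test whether they and $F$ induce a long pyramid. By \ref{pyramid}, some guess succeeds if $G$ has
a long pyramid.~\bbox

\section{Rebuilding a clean hole}

\begin{thm}\label{twocuts}
Let $C$ be the lightest long odd hole in a candidate $G$, and suppose that $C$ is clean. Let $R,Z$ be anticomplete paths of
$C$, each with at least $\ell$ vertices, such that every long odd hole of $G$ meets $R$. Then at least one of the two components
of $C\setminus (R\cup Z)$ is a geodesic of $H=G(C,R\cup Z)$.
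\end{thm}
\Proof
Let the components be $L$, from $a$ to $z$, and $L'$, from $a'$ to $z'$, where $a,a'$ have neighbours in $R$ and $z,z'$ have
neighbours in $Z$. No other vertex of $H$ has a neighbour in $R\cup Z$. Let $Q,Q'$ be the geodesics of $H$ from $a$ to $z$
and from $a'$ to $z'$, and suppose that $Q\ne L$ and $Q'\ne L'$.

\step{1}{$L\cup Q$ is not anticomplete to $L'\cup Q'$.}
If it is, then replacing $L$ by $Q$, or $L'$ by $Q'$, or both, turns $C$ into three lighter long holes. All three are even.
But the lengths of these three holes and $C$ have an even sum, since each of $L,Q,L',Q'$ is counted twice and the other edges
of $C$ four times. As $C$ is odd, (1) follows.

\medskip
Choose initial subpaths $A$ of $Q$ and $A'$ of $Q'$, starting at $a$ and $a'$, with minimum total length such that $L\cup A$
is not anticomplete to $L'\cup A'$. They do not both have length zero. If $A$ has positive length, its last vertex is the only
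vertex of $L\cup A$ that lies in or has a neighbour in $L'\cup A'$; and it does not lie in $L'\cup A'$, because its predecessor
has no neighbour there. The same holds for $A'$. In particular the two sets are disjoint.

Take a shortest path from $L$ to $L'$ within $L\cup A\cup L'\cup A'$, and let $Y=y_1\cc y_k$ be its interior. Then $Y$ is
disjoint from $C$, and the only edges between $Y$ and $C$ join $y_1$ to $L$ and $y_k$ to $L'$. Since $C$ is clean, $k\ge2$.
By the previous paragraph, $Y$ consists of a final segment of $A$ followed by a reversed final segment of $A'$, either of which
may be empty. Let $s,t$ be the neighbours of $y_1$ in $L$ closest to $a,z$ respectively, and define $s',t'$ in $L'$ from $y_k$
in the same way. Let $C_1$ be the hole formed by $Y$ and the path of $C$ from $s$ to $s'$ through $R$, and let $C_2$ be the hole
formed by $Y$ and the path of $C$ from $t$ to $t'$ through $Z$. Both are long.

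\step{2}{$C_1$ and $C_2$ are even.}
The hole $C_2$ is even because it misses $R$. If the segment of $A$ in $Y$ is nonempty, it lies in $y_1\dd Q\dd z$ and does not
contain $z$. That path is a geodesic, so it is no longer than $y_1\dd s\dd L\dd z$. Hence the segment has at most
$|E(s\dd L\dd z)|+1$ vertices. Arguing likewise for $A'$, we obtain
$$k\le |E(s\dd L\dd z)|+|E(s'\dd L'\dd z')|+2.$$
But $C_1$ omits $|E(s\dd L\dd z)|+|E(s'\dd L'\dd z')|+|Z|$ vertices of $C$. So $C_1$ is shorter than $C$, and (2) follows.

\medskip
Let $e,e'$ be the lengths of $s\dd L\dd t$ and $s'\dd L'\dd t'$. Both are at most two, since $C$ is clean. Now
$$|C_1|+|C_2|=|C|-e-e'+2(k+1),$$
so $e+e'$ is odd by (2), and by symmetry we may assume that $e'=1$ and $e\in\{0,2\}$. Then $C_1\cup C_2$ induces a pyramid with
triangle $y_ks't'$, whose apex is $s$ if $e=0$, and $y_1$ if $e=2$. Its legs through $R$ and $Z$ are long, which is impossible in
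a candidate. This proves \ref{twocuts}.~\bbox

\begin{thm}\label{clean}
Let $C$ be the lightest long odd hole in a candidate $G$. Suppose that $C$ is clean, and that some vertex $r$ belongs to every
long odd hole of $G$. Then there are two windows, with union $F$, such that every component of $C\setminus F$ is a geodesic of
$G(C,F)$.
\end{thm}
\Proof
Let $R$ be a window containing $r$, let $C\setminus R$ be $c_1\cc c_n$, and put $h=n-\ell-1$. Since $|C|\ge 2\ell+4$, we have
$h\ge2$. For $1\le i\le h$ let
$$L_i=c_1\cc c_i,\qquad Z_i=c_{i+1}\cc c_{i+\ell},\qquad L_i'=c_{i+\ell+1}\cc c_n,\qquad H_i=G(C,R\cup Z_i).$$
Choose $i\le h-1$ maximum such that $L_i$ is a geodesic of $H_i$; this is possible since $L_1$ has only one vertex. Then
$L_{i+1}'$ is a geodesic of $H_{i+1}$: by \ref{twocuts} if $i+1<h$, and because it has only one vertex if $i+1=h$. So the windows
$R$ and $Z_i\cup Z_{i+1}$ are as required, since $G(C,F)$ is an induced subgraph of both $H_i$ and $H_{i+1}$.
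This proves \ref{clean}.~\bbox

\section{Gaps and links}

In this section and the next, $G$ is any graph, and $C$ is a shortest long odd hole of $G$, with $|C|\ge 2\ell+4$, that is not
clean. If $v$ is $C$-major, a {\em $v$-gap} is a path of $C$ of positive length whose ends are adjacent to $v$ and whose internal
vertices are not. The other path of $C$ with the same ends contains all neighbours of $v$ in $C$, so it has length at least
three. Adding $v$ to a long $v$-gap therefore gives a long hole shorter than $C$, and so:

\begin{thm}\label{gap}
If $v$ is $C$-major, every long $v$-gap is even.
\end{thm}

Choose a $C$-major vertex $x$ and an $x$-gap $D=d_0\cc d_m$ with $m$ as large as possible. Every $C$-major vertex $v$ has a
neighbour in $D$, since otherwise some $v$-gap would be longer. Let $P=p_0\cc p_n$ be the other path of $C$ from $p_0=d_0$ to
$p_n=d_m$; thus $n\ge 3$. We write $[i,j]$ for the path $p_i\cc p_j$, and $\equiv$ for congruence modulo two.

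Say a $C$-major vertex is {\em distant} if it is nonadjacent to $x$ and is not caught by any of the four windows with an end in
$\{d_0,d_m\}$. For a distant vertex $v$, let $\alpha(v)$ and $\beta(v)$ be the least and greatest $i$ such that $v$ is adjacent to
$d_i$. Then
$$\ell<\alpha(v)\le\beta(v)<m-\ell.$$
In particular, if there is a distant vertex then $m$ is even by \ref{gap}, and $n$ is odd.

We shall repeatedly use that long holes shorter than $C$ are even. The first hole in the proof of \ref{link} has its length
computed. Every other hole constructed in this section and the next has at most three vertices outside $C$, and omits either
$d_1,\ldots,d_4$ or $d_{m-4},\ldots,d_{m-1}$, and so is shorter than $C$.

For distinct $C$-major vertices $u,v$, a {\em $(u,v)$-gap} is a minimal subpath of $P$ containing a neighbour of each. Thus $u$ and
$v$ each have exactly one neighbour in it, and these neighbours are its ends (equal, if it has length zero). A {\em link} of $v$ is
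an $(x,v)$-gap. That all links of a distant vertex have the same parity is essentially theorem 5.2 of~\cite{long}.

\begin{thm}\label{link}
Let $v$ be distant. Then $\alpha(v)\equiv\beta(v)$, and every link of $v$ has the parity of $\alpha(v)$. Moreover $v$ has a
neighbour in $P$, and if $p_s,p_t$ are the first and last such neighbours then $s\equiv\alpha(v)$ and $t\equiv\alpha(v)+1$.
\end{thm}
\Proof
Write $\alpha,\beta$ for $\alpha(v),\beta(v)$. Suppose that $v$ has no neighbour in $P$. The $v$-gap including $P$ is long and hence
even, so $\beta-\alpha$ is odd; and $\beta-\alpha\ge3$ since $v$ is $C$-major. Then
$$x\dd d_0\cc d_\alpha\dd v\dd d_\beta\cc d_m\dd x$$
is a long odd hole of length $m+4-(\beta-\alpha)<|C|$, a contradiction. So $s,t$ exist, and $\ell<s\le t<n-\ell$. By \ref{gap} applied
to the $v$-gaps through $d_0$ and $d_m$, we have $s\equiv\alpha$ and $n-t\equiv m-\beta\equiv\beta$.

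A link of $v$ that avoids $p_0,p_1$ forms a long hole with $x\dd d_0\cc d_\alpha\dd v$, and so has the parity of $\alpha$. In the same
way, a link that avoids $p_{n-1},p_n$ has the parity of $\beta$. Every link of $v$ is of at least one of these two kinds, since it has
an end in $[s,t]$. It remains to show that $\alpha\equiv\beta$.

If $x$ has a neighbour in $[2,n-2]$, some link is of both kinds, and we are done. If not, then since the long odd path $[1,n-1]$ is not
an $x$-gap, $x$ is nonadjacent to $p_1$ or to $p_{n-1}$. In the first case $[0,s]$ is a link of the second kind, so
$\alpha\equiv s\equiv\beta$. In the other, $[t,n]$ is a link of the first kind, so $\beta\equiv n-t\equiv\alpha$.
This proves \ref{link}.~\bbox

The next lemma takes the place of theorem 5.3 of~\cite{long} and several steps in the proof of theorem 6.1 there.

\begin{thm}\label{pair}
Let $u,v$ be distinct distant vertices with $\alpha(u)\equiv\alpha(v)$, and let $Q$ be a long odd $(u,v)$-gap. Suppose that either
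\begin{itemize}
\item $x$ has a neighbour in $Q$; or
\item each of $u,v$ has a link that avoids $p_0,p_1$ and contains no neighbour of the other.
\end{itemize}
Then $\alpha(u)=\alpha(v)$.
\end{thm}
\Proof
If $x$ has a neighbour in $Q$, then $Q$ includes a link of $u$ at one end and a link of $v$ at the other, with no edge in common. These
have the same parity by \ref{link}, and $Q$ is odd, so they are disjoint. Thus the second bullet holds in any case.

Suppose that $i=\alpha(u)<\alpha(v)$, say. Every induced path between $u,v$ with interior in $D$ is odd, because either it is the edge
$uv$ or it forms a long hole with $Q$. We claim that some such path $W$ avoids $d_0,\ldots,d_{i+1}$. This is clear if $u,v$ are adjacent.
If they are not, then $\beta(u)\ne i$, for otherwise $u\dd d_i\cc d_{\alpha(v)}\dd v$ would be an even induced path. So $\beta(u)\ge i+2$
by \ref{link}; and also $\alpha(v)\ge i+2$, which gives the claim.

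Let $T$ be a link of $v$ that avoids $p_0,p_1$ and contains no neighbour of $u$. Then
$$x\dd d_0\cc d_i\dd u\dd W\dd v\dd T\dd x$$
is a long hole, of length $i+|E(T)|+|E(W)|+4$. This is odd, since $|E(T)|\equiv i$ by \ref{link}, a contradiction.
This proves \ref{pair}.~\bbox

\section{Catching the nonneighbours of $x$}

We keep the notation of the previous section. Step (1) below is a coloured version of theorem 4.3 of~\cite{long}, and the windows chosen
afterwards are modelled on those in theorem 6.1 of that paper.

\begin{thm}\label{class}
Let $\sigma\in\{0,1\}$, and let $M$ be the set of distant vertices $v$ with $\alpha(v)\equiv\sigma$. Then there are at most five windows
that together catch every vertex in $M$.
\end{thm}
\Proof
We may assume that $M\ne\emptyset$. Call a subpath of $P$ {\em covering} if it contains a neighbour of every vertex in $M\cup\{x\}$. By
\ref{link}, $P$ is covering. We may assume that all covering paths are long, since otherwise one window suffices.

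\step{1}{For some $u,v\in M$, there is an odd $(u,v)$-gap that is covering.}
Give $p_i$ the colour $i$ if it is adjacent to $x$, and the colour $i+\sigma$ if it has a neighbour in $M$, colours being taken modulo
two. These rules agree, because if both apply then some member of $M$ has a link of length zero, and so $\sigma=0$. By \ref{link}, the two
ends of any link of a member of $M$ have the same colour. Also, for each $y\in M\cup\{x\}$, the first neighbour of $y$ in $P$ has colour
$0$ and the last has colour $1$; and by \ref{gap}, the ends of any long $y$-gap in $P$ have the same colour.

Let the minimal covering paths be $[a_1,b_1],\ldots,[a_k,b_k]$, where $a_1<\cdots<a_k$ and hence $b_1<\cdots<b_k$. Since $[0,b_1-1]$ is not
covering, $p_{b_1}$ is the first neighbour in $P$ of some member of $M\cup\{x\}$, and has colour $0$. Likewise $p_{a_k}$ has colour $1$.
For $i<k$, the interior of $[a_i,b_{i+1}]$ includes no minimal covering path, so some $y\in M\cup\{x\}$ has no neighbour there. As $y$ has
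neighbours in $[a_i,b_i]$ and in $[a_{i+1},b_{i+1}]$, the path $[a_i,b_{i+1}]$ is a long $y$-gap, and so $p_{a_i},p_{b_{i+1}}$ have the same
colour. The colour changes somewhere in the sequence
$$p_{b_1},\,p_{a_1},\,p_{b_2},\,p_{a_2},\,\ldots,\,p_{b_k},\,p_{a_k},$$
and therefore some $[a_i,b_i]$ has ends of different colours. By its minimality, it is a $(u,v)$-gap for some $u,v\in M\cup\{x\}$. It is
not a link, so $u,v\in M$; and then it is odd. This gives (1).

\medskip
Let $Q=[a,b]$ be this path, where $u$ is adjacent to $p_a$ and $v$ to $p_b$. By \ref{pair}, $\alpha(u)=\alpha(v)$. Hence $u,v$ are adjacent,
since otherwise $Q$ and $u\dd d_{\alpha(u)}\dd v$ form a long odd hole. Let $X_1$ be a window containing $d_{\alpha(u)}$. By \ref{pair} again:

\step{2}{If $w\in M$ is not caught by $X_1$, then every long $(u,w)$-gap or $(w,v)$-gap that contains a neighbour of $x$ is even.}
Let $p_c,p_{c'}$ be the first and last neighbours of $x$ in $Q$. The links $[a,c]$ and $[c',b]$ both have parity $\sigma$, so $c'-c$ is odd.

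\step{3}{If $c'=c+1$, then two windows catch every vertex in $M$.}
Let $X\subseteq Q$ be a window containing $p_c,p_{c'}$, and suppose that $w\in M$ is caught by neither $X_1$ nor $X$. Extend $X$ in each
direction until it reaches a neighbour of $w$ or an end of $Q$. The resulting long path consists of the edge $p_cp_{c'}$ and two links of
members of $M$, so it is odd. Since $w$ has a neighbour in $Q$, it is a $w$-gap, a $(u,w)$-gap or a $(w,v)$-gap. This contradicts \ref{gap}
or (2), and so (3) holds.

\medskip
Thus we may assume that $c'>c+1$. Now $x,u,v$ and the paths $[a,c]$, $[c',b]$ induce a hole of odd length $(c-a)+(b-c')+5$. It cannot be long,
so $p_c$ lies in the window $X_2=[a,a+\ell]$, and $p_{c'}$ lies in the window $X_3=[b-\ell,b]$. Let $N$ be the set of vertices in $M$ caught by
none of $X_1,X_2,X_3$.

\step{4}{Each $w\in N$ has exactly two neighbours in $Q$, and they are $p_f,p_{f+1}$ for some $f\equiv a$.}
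Let $p_f,p_g$ be the first and last neighbours of $w$ in $Q$. The $(u,w)$-gap $[a,f]$ includes $X_2$, and the $(w,v)$-gap $[g,b]$ includes
$X_3$, so both are even by (2). In particular $f\ne g$. Also $w$ is nonadjacent to $u$, since otherwise $u,w$ and $[a,f]$ induce a long odd
hole; and similarly $w$ is nonadjacent to $v$. If $g>f+1$, then
$$u\dd p_a\cc p_f\dd w\dd p_g\cc p_b\dd v\dd u$$
is a long odd hole. So $g=f+1$, and (4) holds.

\medskip
We may assume that $N\ne\emptyset$. Choose $w\in N$ with $f$ as in (4) minimum. Let $X_4=[f,f+\ell]$, and let $X_5$ be a window containing
$d_{\alpha(w)}$. Suppose that $w'\in N$ is not caught by $X_4$, and let its neighbours in $Q$ be $p_{f'},p_{f'+1}$. Then $[f+1,f']$ is a long
odd $(w,w')$-gap. The path $[c,f]$ includes a link of $w$ and contains no neighbour of $w'$, and $[f'+1,c']$ includes a link of $w'$ and contains
no neighbour of $w$. By \ref{pair}, $\alpha(w')=\alpha(w)$, and so $X_5$ catches $w'$. This proves \ref{class}.~\bbox

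Taking both values of $\sigma$, and adding the four windows in the definition of ``distant'' (which catch $x$ itself), we obtain:

\begin{thm}\label{catch}
There are at most fourteen windows whose union contains both ends of $D$, and which together catch every $C$-major vertex that is not a
neighbour of $x$.
\end{thm}

\section{The algorithm}

\noindent{\bf Proof of \ref{main}.}\ \
Run \ref{candidate}. If $G$ is not a candidate it has a long odd hole, so assume it is one. Let $G_j$ be the subgraph induced on the first $j$
vertices. We guess $j$, and in $G_j$ we guess a vertex $x$, a set $F$ of at most $16(\ell+1)$ vertices, and at most sixteen pairs of vertices,
each pair marked either {\em early} or {\em late}. (The two vertices of a pair may be equal.) For each guess we do the following, abandoning
the guess if a required path does not exist.
\begin{itemize}
\item Form $H$ from $G_j$ by deleting $F$, and every vertex that has a neighbour in $F$ and is in none of the pairs.
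\item Form $H_1$ from $H$ by deleting the neighbours of $x$. Join each early pair by a geodesic of $H_1$, and let $U$ be the union of these paths.
\item Form $H_2$ from $H$ by deleting $U$ and every vertex with a neighbour in $U$. Join each late pair by a geodesic of $H_2$.
\item Test whether $F$ and all these geodesics together induce a long odd hole.
\end{itemize}
We answer yes if some test succeeds, and no otherwise.

An answer of yes is clearly correct. Suppose then that $G$ has a long odd hole, and choose $j$ minimum such that $G_j$ has one. From now on we
work in $G_j$, where every long odd hole contains the $j$th vertex. Let $C$ be the lightest long odd hole, and let $Y$ be the set of $C$-major
vertices. Apply \ref{clean} to $C$ in $G_j\setminus Y$ to obtain two windows. If $Y\ne\emptyset$, choose $x$ and $D$ as in section 4, and take
also the windows given by \ref{catch}. If $Y=\emptyset$, let $x$ be arbitrary and $D$ empty.

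Let $F$ be the union of the chosen windows. Then $C\setminus F$ has at most sixteen components, and each is either in the interior of $D$ or
disjoint from $D$. Call those of the first kind early, and the others late, and consider the guess whose pairs are the ends of these components,
marked accordingly. For this guess $H=G_j(C,F)$. Each component of $C\setminus F$ is a subpath of one of the geodesics provided by \ref{clean},
and hence is a geodesic of every induced subgraph of $H\setminus Y$ that contains it.

By \ref{catch}, every vertex of $Y$ in $H$ is a neighbour of $x$. So $H_1$ is an induced subgraph of $H\setminus Y$, and it contains the early
components because $x$ has no neighbour in the interior of $D$. The algorithm therefore finds exactly these components, and $U=D\setminus F$.
Next, every vertex of $Y$ in $H$ has a neighbour in $D$ and none in $F$, and hence has one in $U$. So $H_2$ is also an induced subgraph of
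$H\setminus Y$, and it contains the late components because they are anticomplete to $U$. The algorithm finds these too, and the set it tests is
$V(C)$. Thus it answers yes.

There are $O(|G|^{2+16(\ell+1)+32})=O(|G|^{16\ell+50})$ guesses, and each takes time $O(|G|^3)$. This proves \ref{main}.~\bbox

\end{document}
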